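\documentclass[aps,prc,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Effect of gluon branching on incoherent photo-production of vector mesons at small momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fluctuations of the proton shape give almost no incoherent vector meson production at small momentum transfer. The missing cross section is usually described with a fitted parameter, and Blaizot and Traini have attributed it to fluctuations of the dipole size. These cannot excite the proton, and we calculate instead the effect of the fluctuations of the gluon cascade. For any Markovian cascade in rapidity, and to all orders in multiple scattering, we bound the incoherent cross section from below in terms of the energy growth of the coherent one and the gluon density. For a cascade started by three valence quarks, in the weak field and double logarithmic approximations, we obtain the forward cross section explicitly, at finite energy and for any cut on the dissociation mass. It lies between $1/6$ and $3/10$ of the increase of the forward coherent cross section over the rapidity interval open to the dissociation products. This holds for any running coupling, starting scale and non-negative wave function overlap, provided the effective intercept does not rise with energy. For $J/\Psi$ production at HERA it confines the forward incoherent to coherent ratio to $0.13$--$0.23$, and the explicit formula gives $0.21$. No incoherent data are used. The most recent fit to the data gives $0.18$.
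\end{abstract}

\maketitle

\section{Introduction}

Diffractive production of a heavy vector meson measures both the average gluon field of a proton and its fluctuations. In the dipole model \cite{NZ,Mueller,KMW} the photon turns into a small quark-antiquark pair, which scatters on a frozen configuration of the target. The average of the amplitude over configurations gives the coherent cross section, and its variance gives the incoherent one, in which the proton dissociates \cite{GW,MP}. At moderate momentum transfer the HERA data on $J/\Psi$ production \cite{H1} are well described by a proton made of a few gluon clouds at random positions \cite{MS}.

At vanishing momentum transfer these positions drop out, up to multiple scattering. The ratio
\be\label{omega}
\omega=\left.\frac{\rmd\sigma_{\rm inc}/\rmd t}{\rmd\sigma_{\rm coh}/\rmd t}\right|_{t=0}
\ee
is then the relative variance of the total gluon density, as shown by Frankfurt, Strikman, Treleani and Weiss \cite{FSTW}, who estimated it with a scaling model normalized to soft diffraction. Hot spot models generate $\omega$ by letting the strength \cite{MS,MSSZ} or the number \cite{CCT} of the clouds fluctuate, with a magnitude adjusted to the data. This remains so in recent analyses that include event-by-event small-$x$ evolution \cite{MRSSZ}. (Color charge fluctuations \cite{DLS,LT} dominate at large momentum transfer.) The latest fit, by Toll and Vasim \cite{TV}, finds $\omega\simeq0.18$, interprets this number as shot noise in the number of gluons, and leaves open the calculation of the dependence on the dissociation mass. Blaizot and Traini \cite{BT} have proposed an explanation without any new parameter, in which the overlap of the photon and meson wave functions is treated as a probability distribution of dipole sizes. It rests on an expression for the cross section that they introduce as an extrapolation and which, as we shall see, does not describe the dissociation of the target.

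There is however a source of fluctuations that is necessarily present: the gluon density grows with energy through random emissions. The connection between such cascades and diffractive excitation is due to Mueller and Patel \cite{MuellerPatel}. It has been studied by simulation, and related to Koba-Nielsen-Olesen scaling, by Flensburg and Gustafson \cite{FG,Gustafson}. In the double logarithmic approximation, Liou, Mueller and Munier \cite{LMM} have calculated the second moment of the number of dipoles in an onium. Its relative variance tends to $1/3$, a value familiar from jet physics \cite{DKMT}. We use the same cascade. The quantity needed here is different, however: it is the variance of the meson amplitude, at finite energy, with a cut on the final mass, and with all dipole sizes added coherently.

Our main new result is that this variance is tied, from both sides, to the measured coherent cross section. It is expressed by Eq.~(\ref{main}), from which the coupling, the starting scale of the cascade and the meson wave function have all disappeared. We also obtain the explicit mass dependence, Eqs.~(\ref{spectrum}) and (\ref{series}), and a weaker lower bound, Eq.~(\ref{general}), which holds at any momentum transfer and needs neither the weak field nor the double logarithmic approximation. These statements are exact for the cascades to which they refer. Their application to HERA has only logarithmic accuracy.

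Section~\ref{sec:model} sets up the formalism, clarifies the role of the dipole size, and derives the general bound. Section~\ref{sec:forward} contains the calculation of the forward cross section and the comparison with HERA. Conclusions follow in Sec.~\ref{sec:concl}. Technical steps and estimates of neglected effects are given in the appendices.

\section{Incoherent production in the dipole model}\label{sec:model}

For a given configuration of the target, the amplitude for $\gamma\to V$ with transverse momentum transfer $\bm\Delta$ ($|t|=\bm\Delta^2$) is, up to a factor $i$ \cite{KMW,BT},
\be\label{amp}
\hat\cA(\bm\Delta)=\int\rmd^2\bm r\int_0^1\frac{\rmd z}{4\pi}\,[\Psi_V^*\Psi_\gamma]_{(r,z)}\int\rmd^2\bm b\;\rme^{-i[\bm b-(1/2-z)\bm r]\cdot\bm\Delta}\,\frac{\rmd\hat\sigma_{q\bar q}}{\rmd^2\bm b}.
\ee
Here $\bm r$ is the dipole size, $z$ the momentum fraction of the quark, and a hat marks an operator acting on the target. For the $J/\Psi$ wave function of Refs.~\cite{KMW,BT} the overlap $[\Psi_V^*\Psi_\gamma]$ is non-negative. We leave out the real part and skewness factors, which cancel in the ratio (\ref{omega}) in their usual implementation, and we neglect the longitudinal momentum transfer.

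\subsection{The dipole cross section}

With three valence quarks at positions $\bm b_j$, each carrying a cloud of normalized profile $T_q$, the impact parameter saturation model reads
\be\label{ipsat}
\frac{\rmd\hat\sigma_{q\bar q}}{\rmd^2\bm b}=2\left[1-\exp\Big(-\frac12\sum_{j=1}^3\hat\sigma_j(r)\,T_q(\bm b-\bm b_j)\Big)\right],
\qquad
\hat\sigma_j(r)=\frac{\pi^2}{3}r^2\alpha_s(\mu^2)\,x\hat g_j(\mu^2),
\ee
where $\mu^2(r)\simeq4/r^2$ at small $r$. In Ref.~\cite{BT} the gluon density $x\hat g_j$ of each cloud is replaced by its average, $xg/3$. We keep it as a random variable. In the weak field limit, where the exponential is expanded to first order, the forward amplitude depends only on $x\hat g=\sum_jx\hat g_j$:
\be\label{fwd}
\hat\cA(0)=\int\rmd^2\bm r\int_0^1\frac{\rmd z}{4\pi}\,[\Psi_V^*\Psi_\gamma]_{(r,z)}\,\frac{\pi^2}{3}r^2\alpha_s(\mu^2)\,x\hat g(\mu^2).
\ee

\subsection{Fluctuations in the projectile}\label{sec:proj}

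The amplitude to produce the meson and leave the target in the state $|n\rangle$ is $\langle n|\hat\cA|0\rangle$, where $|0\rangle$ is the proton. Completeness of the target states gives
\be\label{GWformula}
16\pi\frac{\rmd\sigma_{\rm coh}}{\rmd t}=|\langle\hat\cA\rangle|^2,\qquad
16\pi\frac{\rmd\sigma_{\rm inc}}{\rmd t}=\sum_{n\ne0}|\langle n|\hat\cA|0\rangle|^2=\langle\hat\cA^\dagger\hat\cA\rangle-|\langle\hat\cA\rangle|^2 .
\ee
There is no such sum on the projectile side, because the final state there is a single meson. Its detection does not reveal the dipole size, which is therefore integrated over inside $\hat\cA$.

The term added in Ref.~\cite{BT} is proportional to the variance, over dipole sizes, of the dipole amplitude evaluated on the average proton. To see that it is not part of Eq.~(\ref{GWformula}), take a target with only one internal state. Then $\hat\cA$ is a number and $\sigma_{\rm inc}=0$, there being no state to dissociate into. The added term is nevertheless positive, since the dipole cross section depends on $r$. This conclusion is implicit in the standard formula (\ref{GWformula}). We spell it out because it means that the cross section at small $|t|$ has to come from the target.

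\subsection{Fluctuations in the target}\label{sec:target}

We measure rapidities from the valence quarks, whose momentum fraction is $x_q\simeq1/3$. At the photon-proton energy $W$ the total interval is $Y=\ln(x_qW^2/M_V^2)$. Let $\cC_y$ be the configuration of the partons with momentum fractions above $x_q\rme^{-y}$, including the valence quarks. We make two assumptions:
\begin{itemize}
\item[(i)] The configurations are diffraction eigenstates, so that $\hat\cA=\cA(\cC_Y)$, with no other dependence on $Y$.
\item[(ii)] As $y$ increases, $\cC_y$ changes by the emission of gluons, in a Markov process whose rates $\Gamma(\cC\to\cC')$ do not depend explicitly on $y$.
\end{itemize}
They hold in Mueller's dipole cascade \cite{Mueller}, and in the cascade of Sec.~\ref{sec:forward}. The function $\cA$ may be nonlinear, as in Eq.~(\ref{ipsat}), and the distribution of $\cC_0$ is arbitrary.

The amplitude of a configuration, averaged over a further evolution by $s$ units of rapidity, is
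\be
\cA_s=\rme^{sL}\cA,\qquad (Lf)(\cC)=\sum_{\cC'}\Gamma(\cC\to\cC')\,[f(\cC')-f(\cC)].
\ee
The coherent amplitude can be written, for any $0\le y\le Y$, as
\be\label{mdef}
m(Y)=\langle\cA_{Y-y}(\cC_y)\rangle .
\ee

Experiments restrict the mass $M$ of the dissociated system. A produced gluon with momentum fraction $x$ and transverse momentum $k$ contributes $k^2/x$ to $M^2$. To logarithmic accuracy, the cut $M<M_{\rm max}$ thus forbids produced gluons beyond the rapidity
\be\label{ycut}
y=\ln\left(x_qM_{\rm max}^2/k^2\right).
\ee
We implement it in the standard way \cite{KL,HIMST,FG}. The allowed final states are spanned by the configurations $\cC_y$, each dressed by its own virtual cloud of softer gluons, and the amplitude on such a dressed configuration is $\cA_{Y-y}(\cC_y)$. Restricting the sum in Eq.~(\ref{GWformula}) to these states, we get
\be\label{Vdef}
16\pi\frac{\rmd\sigma_{\rm inc}}{\rmd t}=\cV(Y,y)\equiv\left\langle|\cA_{Y-y}(\cC_y)|^2\right\rangle-|m(Y)|^2 .
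\ee

Let us differentiate with respect to $y$, writing $f=\cA_{Y-y}$. The evolution of $\cC_y$ contributes $\langle L|f|^2\rangle$, and $\partial_yf=-Lf$ contributes $-2\,{\rm Re}\langle f^*Lf\rangle$. The two terms combine into a square. On the other hand, differentiating Eq.~(\ref{mdef}) with respect to $Y$ gives $\langle Lf\rangle$. With $\delta f=f(\cC')-f(\cC_y)$, we thus have
\be\label{jumps}
\frac{\partial\cV}{\partial y}=\Big\langle\sum_{\cC'}\Gamma(\cC_y\to\cC')\,|\delta f|^2\Big\rangle,\qquad
m'(Y)=\Big\langle\sum_{\cC'}\Gamma(\cC_y\to\cC')\,\delta f\Big\rangle .
\ee
The mass spectrum and the energy derivative of the coherent amplitude are the second and first moments of the same quantity, the change in the amplitude caused by one emission.

The zeroth moment, $\langle\sum_{\cC'}\Gamma\rangle$, is the mean number of gluons per unit rapidity, that is, the gluon density $xg(x,\mu_{\rm max}^2)$ at $x=x_q\rme^{-y}$. Here $\mu_{\rm max}$ is the ultraviolet cutoff of the cascade, which we take to be the largest scale resolved by the dipole.\footnote{In Eq.~(\ref{ipsat}) this amounts to freezing $\mu(r)$ below some $r_{\rm min}$. The weight of such dipoles in the amplitude is of order $r_{\rm min}^4$, up to logarithms. No cutoff is needed in Sec.~\ref{sec:forward}.} The Cauchy-Schwarz inequality then gives $|m'|^2\le xg\;\partial_y\cV$. In terms of $\lambda(t)=\partial_Y\ln|m|$, which satisfies $|\lambda m|\le|m'|$, we obtain
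\be\label{general}
\frac{\rmd\sigma_{\rm inc}}{\rmd t\,\rmd\ln M^2}\;\ge\;\frac{\lambda^2(t)}{xg(x,\mu_{\rm max}^2)}\;\frac{\rmd\sigma_{\rm coh}}{\rmd t}.
\ee
This holds for all $t$, for any overlap, and to all orders in multiple scattering. It becomes an equality when all emissions change a real amplitude by the same amount. The inequality is of the same kind as the kinetic uncertainty relations of statistical physics \cite{KUR}.

Thus a coherent cross section that grows through gluon emission is always accompanied by an incoherent one, even at $t=0$. For instance $\lambda=0.2$, $y=3.5$ and $xg\le5$ imply $\omega\ge0.028$. Much stronger statements follow once the cascade is specified.

\section{Calculation of the forward cross section}\label{sec:forward}

We now set $\bm\Delta=0$ and use the weak field amplitude (\ref{fwd}), an approximation with which the HERA $J/\Psi$ data are well described \cite{TV}. As in Ref.~\cite{TB}, we assume that the proton consists of three quarks at some low scale $\mu_0$, all gluons being radiated. We treat the radiation in the double logarithmic approximation.

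\subsection{Gluon density fluctuations}

The transverse momentum of a gluon is conveniently measured by
\be
\xi(k^2)=\int_{\mu_0^2}^{k^2}\frac{\rmd q^2}{q^2}\,\frac{C_A\alpha_s(q^2)}{\pi}.
\ee
A parton with Casimir $C_i$, created at $(y_i,\xi_i)$, emits gluons independently with density $(C_i/C_A)\,\rmd y\,\rmd\xi$ in the region $y>y_i$, $\xi>\xi_i$ \cite{DKMT,LMM}. The valence quarks sit at $(0,0)$, and their total strength is
\be
c=3C_F/C_A=4/3 .
\ee
The gluon density of a configuration is (see Appendix~\ref{app:op})
\be\label{op}
x\hat g(\mu^2)=\sum_{i\in\cC_Y}\frac{C_i}{C_A}\,\big(\xi(\mu^2)-\xi_i\big)_+ ,
\ee
where $(\xi)_+=\max(\xi,0)$. Trading $r$ for $\xi(\mu^2(r))$ in Eq.~(\ref{fwd}), we write $\hat\cA(0)=\int\rmd\xi\,\cP(\xi)\,x\hat g(\xi)$. This defines a weight $\cP$, which is non-negative if the overlap is. It multiplies amplitudes and is not a probability.

The mean density of emissions obeys $n(y,\xi)=c+\int_0^y\rmd y'\int_0^\xi\rmd\xi'\,n(y',\xi')$, whence $n=c\,I_0(2\sqrt{y\xi})$. A single gluon, evolved over intervals $s$ and $\xi$, similarly generates the mean gluon density
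\be\label{G}
G(s,\xi)=\sqrt{\xi/s}\;I_1(2\sqrt{s\xi})=\sum_{n\ge0}\frac{s^n\xi^{n+1}}{n!\,(n+1)!},\qquad \partial_sG(s,\xi)=\int_0^\xi\rmd\xi'\,G(s,\xi'),
\ee
with $G=0$ for $\xi<0$. Since the amplitude is additive, the emission of a gluon at $\xi'$ changes $\cA_s$ by
\be
a(s,\xi')=\int\rmd\xi\,\cP(\xi)\,G(s,\xi-\xi').
\ee
The first of Eqs.~(\ref{jumps}) now gives the mass spectrum for an arbitrary overlap,
\be\label{spectrum}
\frac{\partial\cV(Y,y)}{\partial y}=c\int_0^\infty\rmd\xi'\,I_0\big(2\sqrt{y\xi'}\big)\,|a(Y-y,\xi')|^2 ,
\ee
and $\cV(Y,0)=0$ because the quark positions do not enter Eq.~(\ref{fwd}). This formula shows how the dipole size does matter: it decides which gluons of the cascade are resolved.

The same function $a$ fixes the coherent amplitude. From Eq.~(\ref{G}) we have $\partial_sa(s,\xi')=\int_{\xi'}^\infty\rmd\xi''a(s,\xi'')$, and therefore
\be\label{moments}
m(s)=c\,a(s,0),\qquad m'(s)=c\int_0^\infty\rmd\xi'\,a(s,\xi'),\qquad m''(s)=c\int_0^\infty\rmd\xi'\,\xi'\,a(s,\xi').
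\ee

\subsection{Dipoles of a given size}

Consider first a weight $\cP$ concentrated at one value of $\xi$, and set $u=\xi Y$, $\eta=y/Y$. The integrals can be done term by term (Appendix~\ref{app:series}). In terms of
\be\label{Edef}
d_k=\binom{2k}{k},\qquad D_k=\sum_{j=1}^kd_j,\qquad E_k(\eta)=D_k-\sum_{j=0}^k\binom kj(1-\eta)^j\eta^{k-j}D_j ,
\ee
with $D_0=0$, the result is
\be\label{series}
\omega=\frac{\cV(Y,y)}{m(Y)^2}=\frac{3}{4}\,\frac{u}{I_1^2(2\sqrt u)}\sum_{k\ge1}\frac{E_k(\eta)\,u^k}{k!\,(k+2)!}.
\ee
The variable $u$ is fixed by the energy dependence of the coherent amplitude,
\be\label{lambdaY}
\lambda Y=Y\,\frac{m'(Y)}{m(Y)}=\sqrt u\;\frac{I_2(2\sqrt u)}{I_1(2\sqrt u)} .
\ee

It is useful to compare $\cV$ with the increase of the coherent cross section over the last $y$ units of rapidity,
\be
\delta m^2\equiv m(Y)^2-m(Y-y)^2 .
\ee
Both are power series in $u$ with positive coefficients. We show in Appendix~\ref{app:series} that the ratio of corresponding coefficients always lies between $1/(4c)$ and $2/(5c)$. Hence, for all $u$ and $\eta$,
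\be\label{single}
\frac{3}{16}\,\delta m^2\le\cV(Y,y)\le\frac{3}{10}\,\delta m^2 .
\ee
Without a mass cut ($y=Y$) the lower constant improves to $1/4$.

A simple limit is $Y\to\infty$ at fixed $y$ and fixed $\lambda=\sqrt{\xi/Y}$. Then $a(Y-y,\xi')/a(Y,0)\to\rme^{-\lambda y-\xi'/\lambda}$. Using $\int_0^\infty\rmd\xi'I_0(2\sqrt{y\xi'})\,\rme^{-2\xi'/\lambda}=(\lambda/2)\,\rme^{\lambda y/2}$ in Eq.~(\ref{spectrum}), we find
\be\label{asym}
\omega\to\frac14\left(1-\rme^{-3\lambda y/2}\right),\qquad\frac{\rmd\sigma_{\rm inc}}{\rmd t\,\rmd M^2}\propto\left(M^2\right)^{-1-3\lambda/2}.
\ee
At small $y$ this saturates the lower bound in Eq.~(\ref{single}). At large $y$ it reproduces the known asymptotic variance $1/3$ \cite{DKMT,LMM}, divided by $c$.

\subsection{Superposition of dipole sizes}

We now allow any weight $\cP\ge0$, and denote by $m_\xi$ and $\cV_\xi$ the results for a single size. According to Eq.~(\ref{spectrum}), $\sqrt\cV$ is a Hilbert norm of $a$, which is linear in $\cP$. The triangle inequality, Eq.~(\ref{single}) and the Cauchy-Schwarz inequality give in turn
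\bea\label{upper}
\sqrt\cV&\le&\int\rmd\xi\,\cP\sqrt{\cV_\xi}\nonumber\\
&\le&\sqrt{\tfrac{3}{10}}\int\rmd\xi\,\cP\,\big[m_\xi(Y)-m_\xi(Y-y)\big]^{1/2}\big[m_\xi(Y)+m_\xi(Y-y)\big]^{1/2}
\le\sqrt{\tfrac3{10}\,\delta m^2}.
\eea
The upper bound is thus unchanged.

For the lower bound we use the moments (\ref{moments}), at $s=Y-y$. Since $a\ge0$, we have for any $\ell>0$
\be
\frac{\ell m'-m''}{c}=\int_0^\infty\rmd\xi'\,(\ell-\xi')\,a\le\int_0^\ell\rmd\xi'\,(\ell-\xi')\,a\le\left(\frac{\ell^3}{3}\int_0^\infty\rmd\xi'\,a^2\right)^{1/2}.
\ee
The choice $\ell=3m''/m'$ yields $c\int\rmd\xi'a^2\ge4m'^3/(9c\,m'')$. Inserting this in Eq.~(\ref{spectrum}), with $I_0\ge1$ and $c=4/3$, we obtain
\be\label{lower}
\cV(Y,y)\ge\frac13\int_{Y-y}^Y\rmd s\;\frac{m'(s)^3}{m''(s)} .
\ee
The right-hand side involves only the coherent amplitude. The constant is optimal: for a single size and $Y\to0$ one has $a\propto(\xi-\xi')_+$, and each step becomes an equality.

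Suppose finally that the effective intercept $\lambda(s)=m'/m$ does not increase with energy between $Y-y$ and $Y$. This condition can be checked on coherent data, and it includes a pure power law. It means that $mm''\le m'^2$, so the integrand in Eq.~(\ref{lower}) is at least $mm'$, and $\cV\ge\delta m^2/6$. Together with Eq.~(\ref{upper}), this gives our main result:
\be\label{main}
\frac16\;\le\;\left.\frac{\dfrac{\rmd\sigma_{\rm inc}}{\rmd t}(W;\,M<M_{\rm max})}{\dfrac{\rmd\sigma_{\rm coh}}{\rmd t}(W)-\dfrac{\rmd\sigma_{\rm coh}}{\rmd t}(W\rme^{-y/2})}\right|_{t=0}\le\;\frac3{10},
\ee
with $y$ related to $M_{\rm max}$ by Eq.~(\ref{ycut}).

The lower bound survives if $\mu_0$ itself fluctuates from event to event, as in the picture of Ref.~\cite{FSTW}. The total variance is at least the average of the variances at fixed $\mu_0$, and $p^3/q$ is a convex function of $p,q>0$. By Jensen's inequality, Eq.~(\ref{lower}) then holds for the averaged amplitude. The upper bound applies only to the fluctuations generated by the cascade.

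\subsection{Comparison with HERA}

For $J/\Psi$ production at $W=75$~GeV we have $Y=5.3$. The coherent data give $\lambda\simeq0.20$ at $t=0$ \cite{ZEUS}. The H1 cut $M_{\rm max}=10$~GeV \cite{H1} corresponds to $y=3.5$ for a typical resolved gluon with $k=1$~GeV. If the power law is continued down to $W\rme^{-y/2}\simeq13$~GeV, then $\delta m^2/m^2=1-\rme^{-2\lambda y}=0.75$, and Eq.~(\ref{main}) becomes
\be\label{window}
0.13\le\omega\le0.23 .
\ee
Varying $k$ between $0.5$ and $1.5$~GeV widens this range to $0.11$--$0.26$.

Since $\xi$ depends on $r$ only through a double logarithm, the single-size formula (\ref{series}) provides a natural central value. Equation~(\ref{lambdaY}) gives $u\simeq3$, and $\eta\simeq2/3$. The first coefficients are $E_k=1.33$, $6.22$, $24.3$, $90.9$, $337$, $1249$. The sum in Eq.~(\ref{series}) equals $3.34$, while $I_1^2(2\sqrt u)/u=12.03$, so that
\be
\omega\simeq0.21 .
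\ee
Table~\ref{tab} shows how this number depends on the two inputs.

\begin{table}[h]
\caption{The ratio $\omega$ from Eq.~(\ref{series}). The values of $\lambda$ are for $Y=5.3$.}\label{tab}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$u$&$\lambda$&$\eta=1/2$&$\eta=2/3$&$\eta=1$\\
\hline
2&0.15&0.141&0.175&0.230\\
3&0.20&0.172&0.208&0.261\\
4&0.25&0.193&0.229&0.276\\
\hline\hline
\end{tabular}
\end{table}

The data do not reach $t=0$, so the measured $\omega$ depends on an extrapolation. The closest comparison is with Ref.~\cite{TV}, a weak field fit to 104 coherent and incoherent data points, in which shape and density fluctuations are separated as in Appendix~\ref{app:t}. It finds $\omega\simeq0.18$, nearly independently of the number of hot spots. This is inside the range (\ref{window}), and about 15\% below our central value.

Two other determinations lie on either side. The three-cloud fit of Ref.~\cite{MSSZ} has a log-normal width $\sigma=0.56\pm0.14$, which corresponds to a relative variance $(\rme^{\sigma^2}-1)/3\simeq0.12$, to which that model adds color charge fluctuations. Reference~\cite{GSZ} obtains $0.29\pm0.04$ from the H1 results, two standard deviations above our central value. The H1 parametrization is monotonic in $|t|$, whereas the shape contribution falls to zero as $t\to0$, which may explain the higher value.

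The agreement should be judged with the accuracy of the calculation in mind. The estimate in Appendix~\ref{app:corr} suggests that momentum conservation lowers $\omega$ by roughly a quarter, while fluctuations of $\mu_0$ would raise it.

\section{Summary and conclusions}\label{sec:concl}

We have studied incoherent vector meson production in the region where the shape of the proton no longer matters. Dipole size fluctuations cannot account for it, since they do not excite the target. The gluon emissions that make the coherent cross section grow with energy necessarily do. In any Markovian cascade they impose the lower bound (\ref{general}), including in the saturation regime. For three valence quarks radiating in the double logarithmic approximation, and in the weak field limit, they give the mass spectrum (\ref{spectrum}) and the two-sided relation (\ref{main}) between observable cross sections. The fluctuation strength that hot spot models take from a fit is thereby predicted from coherent data and the mass cut, with a result close to the fitted value.

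We have not calculated the full $t$-spectrum, which requires the profile of the clouds, and we have only estimated the corrections to the double logarithmic approximation. The constants in Eq.~(\ref{main}) also rely on the three-quark initial condition. Since they do not depend on the wave functions, the relation can be tested with other heavy ground state mesons, at finite photon virtuality, and by varying the cut on the dissociation mass.

\appendix

\section{Gluon density of a configuration}\label{app:op}

Let the partons have positions $\bm x_i$ and color charges $T_i^a$, and let $\rho^a(\bm k)=\sum_iT_i^a\,\rme^{-i\bm k\cdot\bm x_i}$. Two-gluon exchange at $\bm\Delta=0$ is proportional to
\be
\int\frac{\rmd^2\bm k}{k^4}\,(1-\cos\bm k\cdot\bm r)\,\rho^a(\bm k)\rho^a(-\bm k).
\ee
In the logarithmic region $kr\ll1$, after the average over the dipole orientation, this gives Eq.~(\ref{fwd}) with
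\be\label{TiTj}
x\hat g(\mu^2)=\int^{\mu^2}\frac{\rmd k^2}{k^2}\,\frac{\alpha_s(k^2)}{\pi}\sum_{i,j}T_i^aT_j^a\,J_0\big(k|\bm x_i-\bm x_j|\big).
\ee
To logarithmic accuracy $J_0$ equals one for pairs closer than $1/k$ and zero otherwise. For strongly ordered distances, the double sum is then the sum of the Casimirs of the clusters resolved at the scale $k$.

A gluon with transverse momentum $k_i$ is emitted at a distance $1/k_i$ from its parent. Each cluster therefore consists of one parton with $k_i<k$ together with its unresolved descendants. Emissions inside a cluster conserve its total charge, and emissions to larger distances rotate that charge without changing its representation. The cluster thus has the Casimir $C_i$ of its first parton. Below $\mu_0$ the whole proton forms one singlet cluster, which does not contribute. The double sum reduces to $\sum_iC_i\,\theta(k-k_i)$, with $k_i=\mu_0$ for the quarks, and the $k$ integral gives Eq.~(\ref{op}). The operator is diagonal in the configurations, as required by assumption (i), without taking the large $N_c$ limit.

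\section{Series for the variance}\label{app:series}

Squaring Eq.~(\ref{G}) and using $\sum_j\binom nj\binom{n+2}{j+1}=d_{n+1}$, we get
\be\label{G2}
G(s,\xi)^2=\sum_{n\ge0}\frac{d_{n+1}\,s^n\xi^{n+2}}{n!\,(n+2)!}.
\ee
We insert this expansion, and $I_0(2\sqrt{y\xi'})=\sum_l(y\xi')^l/(l!)^2$, in Eq.~(\ref{spectrum}) with $a=G(Y-y,\xi-\xi')$. All terms are positive, so they may be rearranged freely. The $\xi'$ integral is
\be
\int_0^\xi\rmd\xi'\,\xi'^{\,l}(\xi-\xi')^{n+2}=\frac{l!\,(n+2)!}{(l+n+3)!}\,\xi^{l+n+3}.
\ee
Collecting the terms with $l+n+1=k$, we find
\be\label{dVdeta}
\frac{\partial\cV}{\partial\eta}=c\,\xi^2\sum_{k\ge1}\frac{u^k}{k!\,(k+2)!}\left[k\sum_{n=0}^{k-1}\binom{k-1}{n}\eta^{k-1-n}(1-\eta)^n\,d_{n+1}\right].
\ee
Since $D_{n+1}-D_n=d_{n+1}$, the bracket is the derivative of the polynomial $E_k(\eta)$ of Eq.~(\ref{Edef}), which vanishes at $\eta=0$. With $m=cG$ and Eq.~(\ref{G2}), we thus have
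\be\label{twoseries}
\cV=c\,\xi^2\sum_{k\ge1}\frac{u^k\,E_k(\eta)}{k!\,(k+2)!},\qquad
\delta m^2=c^2\xi^2\sum_{k\ge1}\frac{u^k\,d_{k+1}\,[1-(1-\eta)^k]}{k!\,(k+2)!}.
\ee
Dividing the first series by $m(Y)^2=c^2\xi^2I_1^2(2\sqrt u)/u$ gives Eq.~(\ref{series}).

To compare the two series, note that
\be
\frac{E_k'(\eta)}{k(1-\eta)^{k-1}}=\sum_{n=0}^{k-1}\binom{k-1}{n}\left(\frac{\eta}{1-\eta}\right)^{k-1-n}d_{n+1}
\ee
is a non-decreasing function of $\eta$, equal to $d_k$ at $\eta=0$. Its average over $[0,\eta]$ with the weight $k(1-\eta')^{k-1}$ is $E_k(\eta)/[1-(1-\eta)^k]$. This average is also non-decreasing, and equals $D_k$ at $\eta=1$. Hence
\be
\frac{d_k}{d_{k+1}}\le\frac{E_k(\eta)}{d_{k+1}\,[1-(1-\eta)^k]}\le\frac{D_k}{d_{k+1}}\equiv\rho_k .
\ee
On the left, $d_k/d_{k+1}=(k+1)/(4k+2)>1/4$. On the right,
\be
\rho_k=\frac{k+1}{4k+2}\,(1+\rho_{k-1}),\qquad\rho_1=\frac13,\qquad\rho_2=\frac25 .
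\ee
For $k\ge3$ the prefactor is at most $2/7$, so $\rho_{k-1}\le2/5$ implies $\rho_k\le2/5$. This proves Eq.~(\ref{single}). The prefactor also exceeds $1/4$, so $\rho_{k-1}\ge1/3$ implies $\rho_k\ge1/3$. This gives the improved lower constant $1/(3c)=1/4$ at $\eta=1$.

\section{Finite momentum transfer}\label{app:t}

In the weak field limit of Eq.~(\ref{ipsat}), where all gluons of a cloud are assigned the same profile, $\hat\cA=\sum_j\hat\cA_j\,\rme^{-i\bm\Delta\cdot\bm b_j}$. The amplitudes $\hat\cA_j$ of the three clouds are independent of each other and of the positions. Each has the relative variance $3\omega_\Delta$, where $\omega_\Delta$ follows from Eq.~(\ref{spectrum}) with the factor $J_0((1/2-z)r\Delta)$ included in $\cP$.

Take Gaussian positions, measured from their center of mass, with variance $B$ per component. The differences $\bm b_i-\bm b_j$ then have variance $3B$. In units of $|\langle\hat\cA_j\rangle|^2$ we have $|\langle\hat\cA\rangle|^2=9\,\rme^{-B|t|}$ and $\langle|\hat\cA|^2\rangle=3(1+3\omega_\Delta)+6\,\rme^{-3B|t|/2}$, so that
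\be
\frac{\rmd\sigma_{\rm inc}/\rmd t}{\rmd\sigma_{\rm coh}/\rmd t}=\omega_\Delta\,\rme^{B|t|}+\left[\frac13\,\rme^{B|t|}+\frac23\,\rme^{-B|t|/2}-1\right].
\ee
This is the decomposition used in Ref.~\cite{TV}, with the coefficient of the first term now calculated. The bracket is the shape contribution, which vanishes as $B^2t^2/4$.

\section{Estimates of neglected effects}\label{app:corr}

The following estimates are not used in the derivations above.

To gauge the effect of momentum conservation, known to be sizable in jets \cite{Dok}, consider a purely gluonic cascade at asymptotic energy and without a mass cut. A gluon with momentum fraction $\zeta$ splits at the rate $\frac12P(z)\,\rmd z\,\rmd\xi$, with $P=z/(1-z)+(1-z)/z+z(1-z)$, and contributes to the amplitude in proportion to $\zeta^\lambda$. The mean of $\sum_i\zeta_i^\lambda$ grows as $\rme^{\gamma(\lambda)\xi}$, where
\bea
\gamma(\lambda)&=&\frac12\int_0^1\rmd z\,P(z)\left[z^\lambda+(1-z)^\lambda-1\right]\nonumber\\
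&=&\frac1{\lambda(\lambda+1)}+\frac1{(\lambda+2)(\lambda+3)}-\psi(\lambda+2)-\gamma_E+\frac{11}{12}.
\eea
Equation~(\ref{jumps}), with $\xi$ as the evolution variable, gives the asymptotic relative variance $v/[2\gamma(\lambda)-\gamma(2\lambda)]$, where $v$ is the same integral with the bracket squared. This tends to $1/3$ as $\lambda\to0$. The identity $(p+q-1)^2=p^2+q^2-1+2(1-p)(1-q)$ shows that $v\ge\gamma(2\lambda)$. With $\gamma(0.2)=4.10$ and $\gamma(0.4)=1.59$, the relative variance at $\lambda=0.2$ is at least $0.24$. The reduction from $1/3$ is thus below 30\% in this case. It may be larger in the presence of a mass cut. Emissions that are not ordered in transverse momentum act in the opposite direction \cite{LMM}.

The initial state could also contain gluons. Let their number, at $y=\xi=0$, have mean $\bar n$ and variance $\sigma_n^2$. Conditioning on this number, one finds that $\omega$ is replaced by
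\be
\frac{c\,\omega}{c+\bar n}+\frac{\sigma_n^2}{(c+\bar n)^2}.
\ee
A fixed number of such gluons would lower the result by the factor $c/(c+\bar n)$. For a Poisson distribution the two terms largely compensate: the asymptotic value $\omega=1/4$ is replaced by a number between $1/4$ and $1/3$ for all $\bar n\le8/3$.

\end{document}
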